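\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\title{On the convergence of Frobenius polynomials in a skew-abelian tower,\\
one closed point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
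Asvin G.\ showed that the characteristic polynomials of Frobenius satisfy
$\ell$-adic congruences in towers of curves obtained by extracting $\ell^n$-th
roots of a function, or by pulling back multiplication by $\ell^n$ on an abelian
variety. We give a short proof. Frobenius acts on the fibre over each closed
point by an affine map of $(\Z/\ell^n\Z)^b$, and the theorem follows from
counting the fixed points of that map. The same argument proves his congruences
for matrices over an Iwasawa algebra. For towers coming from abelian varieties
it also enlarges the modulus.
\end{abstract}

\tableofcontents

\begin{notation}
The letter $\ell$ denotes an odd prime that is invertible in the finite field
$\F_q$. Curves over $\F_q$ are smooth, projective and geometrically connected.
We write $H^1(C)$ for $H^1_{\text{\'et}}(C_{\overline{\F}_q},\Q_\ell)$, and
$\sigma$ for the $q$-power Frobenius, on points and on cohomology.
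Characteristic polynomials are normalized as $\det(1-x\sigma)$.

Congruences between power series are coefficientwise, and $\exp$ and $\log$ are
formal. The ring $\OO$ is the ring of integers of a finite extension of
$\Q_\ell$. If $\mu>1$ is a power of $\ell$, then $\mu^{i-1}/i!\in\Z_\ell$ for
all $i\geq1$, so
\begin{equation}\label{eq:exp}
u\in\mu x\,\OO[[x]]\quad\Longrightarrow\quad \exp(u)\in 1+\mu x\,\OO[[x]].
\end{equation}
\end{notation}

\section{Introduction}

Each step in a tower of curves over a finite field contributes a new factor to
the numerator of the zeta function. Asvin G.\ \cite{G} discovered that in two
natural kinds of tower these factors, suitably rescaled, converge
$\ell$-adically. Our aim is to show that this is already visible in the Euler
product. Here is a tower in which everything can be written down.

\begin{example}\label{ex:intro}
Let $C_n$ be the curve $t^{3^n}=u^2+u$ over $\F_4$. We check in
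Section~\ref{sec:examples} that the new factor at level $n$ is
$h_n(x^{3^{n-1}})$, where
\[
h_n(y)=\bigl(1+2^{3^{n-1}}y\bigr)^2 .
\]
The sequence $(1+2y)^2,\ (1+8y)^2,\ (1+512y)^2,\dots$ satisfies
$h_{n+1}\equiv h_n\pmod{3^n}$ and tends $3$-adically to $(1-y)^2$.
\end{example}

\subsection{A congruence between consecutive layers}

Start from a curve $C=C_0$. In Case A, the curve $C_n$ is obtained by adjoining
an $\ell^n$-th root of a function on $C$, and we put $b=1$. In Case B, it is the
pullback of $[\ell^n]\colon A\to A$ along a map from $C$ to an abelian variety,
and we put $b=2\dim A$. The hypotheses, which are those of \cite{G}, are listed
in Definition~\ref{def:towers}.

Let $f_n$ and $g_n$ be the characteristic polynomials of $\sigma$ on
$H^1(C_n)/H^1(C)$ and on $H^1(C_n)/H^1(C_{n-1})$. The action of $\sigma$ on the
Tate module of $\G_m$ or $A$ determines an integer $n_0\geq1$, and we set
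$k_n=\max(1,\ell^{n-n_0})$.

\begin{theorem*}[Theorem~\ref{thm:curves}; {\cite[Theorem 6]{G}}]
In both cases the following hold.
\begin{enumerate}
\item $f_m=g_1\cdots g_m$.
\item $g_n(x)=h_n(x^{k_n})$ for a polynomial $h_n\in\Z[y]$.
\item $h_{n+1}\equiv h_n^{\ell^{b-1}}\pmod{\ell^n}$ for $n\geq n_0$, and
\[
h_\infty=\exp\Bigl(\lim_{n\to\infty}\ell^{-(n-n_0)(b-1)}\log h_n\Bigr)
\]
exists in $\Z_\ell[[y]]$. In Case A, $h_\infty=\lim h_n$ is a polynomial.
\end{enumerate}
\end{theorem*}

We obtain the congruence modulo $Nk_n^b$, where $N$ is the $\ell$-part of $q-1$
in Case A and of $\#A(\F_q)$ in Case B. This modulus equals $\ell^n$ in Case A
and is a proper multiple of $\ell^n$ in Case B. The gain is what gives the limit
in Case B, since a congruence modulo $\ell^n$ is too weak to survive division by
$\ell^{(n-n_0)(b-1)}$.

One point of the statement needs comment. In Case B, \cite{G} defines the limit
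by formal power series but prints its ring as $\Z_\ell[y]$. We read this as
$\Z_\ell[[y]]$ and do not claim that the series terminates. No argument for
termination is given in \cite{G}, and Example~\ref{ex:series} shows that it
fails for the matrix invariants from which the theorem is deduced there.

The only earlier proof we know is the one in \cite{G}. It describes the
cohomology of the tower as a module over an Iwasawa algebra and writes $\sigma$
as a matrix of power series. It then expands traces of products of such
matrices, and estimates the terms using the Arnold--Zarelua congruence
$\tr M^{\ell^{n+1}}\equiv\tr M^{\ell^n}\pmod{\ell^{n+1}}$ together with
divisibility results for character sums.

Our proof for curves needs none of these steps. We write $\log g_n$ as a sum over
closed points $P$ of $C$ and integers $m\geq1$, each term being a fixed point
count divided by $m$. In $\log g_{n+1}(x)-\ell^{b-1}\log g_n(x^\ell)$, the terms
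with $\ell\mid m$ cancel exactly. The others have no $\ell$ in the denominator,
and their numerators are divisible by the modulus because the fixed points of an
affine map, if there are any, form a coset of a subgroup.

The two congruences for matrices, \cite[Theorems 8 and 9]{G}, are no longer
needed for curves, but they are of independent interest. We reprove them as
Theorems~\ref{thm:scalar} and~\ref{thm:general}, with closed walks in a graph in
place of closed points.

Several of our ingredients have precedents. Part 2 is old; \cite{G} points to
\cite[Lemma 1.1]{Gordon}. Comparing $\log g(x)$ with $\log g(x^\ell)$ to remove
denominators is the device of Dwork's lemma \cite{Dwork}, and of the integral
logarithm behind Kato's congruences for non-commutative Iwasawa algebras
\cite{Kato}. The computation in Lemma~\ref{lem:fixed}(a) appears, in one
variable, in the cycle lifting of desJardins and Zieve \cite{DZ}. Hall
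\cite{Hall} compares Euler factors to get a congruence modulo a prime for a
cyclic cover of that prime degree. For $1\times1$ matrices in one variable, the
invariants of Section~\ref{sec:matrices} are norms, and congruences of this kind
are familiar from Coleman's norm operator \cite{Coleman}. Finally, the idea of
replacing an $\ell$-adic matrix by the adjacency matrix of a graph comes from the
proof of the Arnold--Zarelua congruence in \cite{G}, which notes that Qiaochu
Yuan had found it earlier. The product over closed walks goes back to Bowen and
Lanford \cite{BL}.

\subsection{Two remaining questions}

\begin{question}
For which towers of curves in Case B is $h_\infty$ a polynomial?
\end{question}

\begin{question}
Example~\ref{ex:intro} shows that the modulus cannot be raised in Case A. Is
$Nk_n^b$ the best modulus valid for all curves mapping to a given abelian variety?
\end{question}

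\noindent\textit{Outline of the paper:} Section~\ref{sec:curves} contains the
whole proof of the main theorem. Section~\ref{sec:matrices} treats matrices and
uses only the lemmas of Section~\ref{sec:curves}, not its geometry.
Section~\ref{sec:examples} works out two examples.

\section{On the points of a tower of curves}\label{sec:curves}

\subsection{The two kinds of tower}

\begin{definition}\label{def:towers}
Let $C$ be a curve over $\F_q$.
\begin{itemize}
\item \textit{Case A:} Assume $q\equiv1\pmod\ell$, and let
$f\colon C\to\mathbb P^1$ be non-constant. Let $C_n$ be the smooth projective
model of $t^{\ell^n}=f$, and assume that $C_n\to C$ is totally ramified above
$f^{-1}\{0,\infty\}$. Put $\G=\G_m$ and $U=f^{-1}(\G_m)$.
\item \textit{Case B:} Let $A/\F_q$ be an abelian variety whose $\ell$-torsion is
rational, and let $f\colon C\to A$ be a morphism. Let $C_n$ be the pullback of
$[\ell^n]$ along $f$, and assume that it is geometrically irreducible. Put
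$\G=A$ and $U=C$.
\end{itemize}
\end{definition}

We write $\G$ additively in both cases. Let $V\cong\Z_\ell^b$ be its Tate module,
so that $V/\ell^nV=\G[\ell^n]$, and let $Q$ be the matrix of $\sigma$ on $V$. Up
to sign, $\det(Q-1)$ is $\#\G(\F_q)$. Hence
\begin{equation}\label{eq:Q}
Q\equiv 1\pmod\ell,\qquad \det(Q-1)\neq0 .
\end{equation}

\subsection{Fixed points of affine maps}\label{sec:affine}

In this subsection $V=\Z_\ell^b$, and $Q$ is any matrix satisfying \eqref{eq:Q}.
Let $L=(Q-1)V$, let $n_0$ be the least integer with $\ell^{n_0}V\subset L$, and
put
\[
N=[V:L],\qquad k_n=\max(1,\ell^{n-n_0}),\qquad \mu_n=[V:k_nL]=Nk_n^b .
\]
Since $L\subset\ell V$, we have $n_0\geq1$ and $\ell^b\mid N$. Also
$\ell^{n_0}\mid N$, so $\ell^n\mid\mu_n$ for $n\geq n_0$. If $Q$ is scalar, then
$N=\ell^{bn_0}$ and $\mu_n=\ell^{bn}$ for $n\geq n_0$.

\begin{lemma}\label{lem:series}
If a matrix $R$ over $\Z_\ell$ satisfies $R\equiv1\pmod\ell$, then
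$1+R+\dots+R^{m-1}$ is $m$ times an element of $\GL_b(\Z_\ell)$.
\end{lemma}

\begin{proof}
If $\ell\nmid m$, the sum is congruent to $m$ modulo $\ell$. If $m=\ell$ and
$R=1+\ell X$, it is congruent to $\ell+\ell\binom{\ell}{2}X\equiv\ell$ modulo
$\ell^2$. The general case follows, because the sum for $(R,mm')$ is the product
of the sums for $(R,m)$ and $(R^m,m')$.
\end{proof}

Thus $Q^j-1$ is $j(Q-1)$ times an invertible matrix commuting with $Q$. In
particular $(Q^j-1)V=jL$.

\begin{remark}
Our $k_n$ is the $k_n$ of \cite{G}, which is defined as the least size $k_n(v)$
of the $Q$-orbit modulo $\ell^n$ of a primitive vector $v$, meaning
$v\notin\ell V$. Indeed, $k_n(v)$ is the least $j\geq1$ with
$j(Q-1)v\in\ell^nV$, so it is a power of $\ell$. The highest power of $\ell$ that
divides $(Q-1)v$ for some primitive $v$ is the largest elementary divisor of
$Q-1$, which is $\ell^{n_0}$.
\end{remark}

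\begin{definition}
An \emph{affine map of degree} $j\geq1$ is a map $\phi(z)=Q^jz+a$ with $a\in V$.
Let $s_n(\phi)$ be its number of fixed points on $V/\ell^nV$, and for $n\geq1$
put $\tau_n(\phi)=s_n(\phi)-s_{n-1}(\phi)$.
\end{definition}

\begin{lemma}\label{lem:fixed}
Let $\phi$ be an affine map of degree $j$, and let $n\geq1$.
\begin{enumerate}
\item[(a)] $\tau_{n+1}(\phi^\ell)=\ell^b\,\tau_n(\phi)$.
\item[(b)] $\tau_n(\phi)=0$ unless $k_n\mid j$.
\item[(c)] $\tau_{n+1}(\phi)\equiv0\pmod{\mu_n}$ if $n\geq n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $R=Q^j$, telescoping gives
\[
\phi^\ell(z)-z=(1+R+\dots+R^{\ell-1})\bigl(\phi(z)-z\bigr).
\]
By Lemma~\ref{lem:series}, $\phi^\ell$ therefore fixes $z$ modulo $\ell^{i+1}$ if
and only if $\phi$ fixes $z$ modulo $\ell^i$. So
$s_{i+1}(\phi^\ell)=\ell^bs_i(\phi)$ for all $i\geq0$. Subtract the case $i=n-1$
from the case $i=n$.

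(b) The fixed points modulo $\ell^n$ are the solutions of $(Q^j-1)z=-a$. The
kernel and cokernel of $Q^j-1$ on $V/\ell^nV$ have the same order, so
\begin{equation}\label{eq:count}
s_n(\phi)=\begin{cases}[V:jL+\ell^nV]&\text{if }a\in jL+\ell^nV,\\
0&\text{otherwise.}\end{cases}
\end{equation}
If $k_n\nmid j$, then $jL\supset\ell^{n-1-n_0}L\supset\ell^{n-1}V$. Hence
\eqref{eq:count} has the same value at $n$ and at $n-1$.

(c) By (b) we may assume $k_{n+1}\mid j$. Then $jL$ and
$\ell^nV=k_n\ell^{n_0}V$ both lie in $k_nL$. By \eqref{eq:count}, both
$s_n(\phi)$ and $s_{n+1}(\phi)$ are multiples of $[V:k_nL]=\mu_n$.
\end{proof}

Now let $(\phi_P)$ be a family of affine maps, of degrees $e_P$, with finitely
many members of each degree. For an $\OO$-valued function $\tau$ on affine maps,
put
\[
E(\tau;x)=\sum_P\sum_{m\geq1}\tau(\phi_P^m)\,\frac{x^{me_P}}{m}.
\]

\begin{lemma}\label{lem:cancel}
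Suppose that $\tau'(\phi^\ell)=\ell^c\tau(\phi)$ and $\tau'(\phi)\in\mu\OO$ for
every affine map $\phi$. Then
\[
E(\tau';x)-\ell^{c-1}E(\tau;x^\ell)\in\mu\OO[[x]].
\]
\end{lemma}

\begin{proof}
The terms of $E(\tau';x)$ with $\ell\mid m$ add up to $\ell^{c-1}E(\tau;x^\ell)$.
In every other term, $m$ is a unit of $\OO$.
\end{proof}

\subsection{On the Frobenius polynomials of the tower}

\begin{theorem}\label{thm:curves}
Let $(C_n)$ be a tower as in Definition~\ref{def:towers}.
\begin{enumerate}
\item We have $f_m=g_1\cdots g_m$, with $g_n\in1+x\Z[x]$.
\item There is a polynomial $h_n\in\Z[y]$ with $g_n(x)=h_n(x^{k_n})$.
\item For $n\geq n_0$,
\[
h_{n+1}\equiv h_n^{\ell^{b-1}}\pmod{\mu_n},
\]
and in particular the congruence holds modulo $\ell^n$. The series
$h_\infty=\exp(\lim_n k_n^{1-b}\log h_n)$ exists and lies in $\Z_\ell[[y]]$. In
Case A it is the limit of the $h_n$ and lies in $\Z_\ell[y]$.
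\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part 1.} Pullback embeds $H^1(C_{n-1})$ in $H^1(C_n)$, since its
composite with the trace map is multiplication by the degree. This gives the
factorization. For any curve $X$ we have Weil's formula
\[
Z(X;x):=\exp\sum_{j\geq1}\#X(\F_{q^j})\frac{x^j}{j}
=\frac{\det(1-x\sigma\mid H^1(X))}{(1-x)(1-qx)} .
\]
So the polynomial $g_n$ equals $Z(C_n;x)/Z(C_{n-1};x)$, which lies in
$1+x\Z[[x]]$.

\textbf{Part 2.} Let $P$ be a closed point of $U$ of degree $e_P$, and let
$\bar P$ be a geometric point above it. The fibre of $C_n$ over $\bar P$ is
$\{\xi\in\G(\overline{\F}_q):\ell^n\xi=f(\bar P)\}$. Choose $\xi_n$ in it for
each $n$, with $\ell\xi_{n+1}=\xi_n$. Then $a=(\sigma^{e_P}\xi_n-\xi_n)_n$ is an
element of $V$, and
\[
\sigma^{e_P}(\xi_n+z)=\xi_n+Q^{e_P}z+a\qquad(z\in V/\ell^nV).
\]
So $\sigma^{e_P}$ acts on the fibre, at every level, through a single affine map
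$\phi_P$ of degree $e_P$. The $e_P$ geometric points above $P$ are conjugate, so
$C_n$ has exactly $e_P\,s_n(\phi_P^m)$ points over $\F_{q^{me_P}}$ lying above
$P$. A geometric point of $C$ outside $U$ has one preimage at every level, so
such points contribute nothing to $Z(C_n;x)/Z(C_{n-1};x)$. Therefore
\begin{equation}\label{eq:euler}
\log g_n(x)=\sum_{P\in U}\sum_{m\geq1}\tau_n(\phi_P^m)\frac{x^{me_P}}{m}
=E(\tau_n;x).
\end{equation}
The map $\phi_P^m$ has degree $me_P$. By Lemma~\ref{lem:fixed}(b), only powers of
$x^{k_n}$ occur in $\log g_n$, and hence in $g_n$.

\textbf{Part 3.} Let $n\geq n_0$, so that $k_{n+1}=\ell k_n$. By
Lemma~\ref{lem:fixed}(a) and (c), we can apply Lemma~\ref{lem:cancel} to
\eqref{eq:euler} with $c=b$ and $\mu=\mu_n$. In the variable $y=x^{k_{n+1}}$ it
gives
\begin{equation}\label{eq:log}
\log h_{n+1}(y)-\ell^{b-1}\log h_n(y)\in\mu_n\,y\,\Z_\ell[[y]].
\end{equation}
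The congruence follows from \eqref{eq:exp}.

Now divide \eqref{eq:log} by $k_{n+1}^{b-1}$. Since $\ell^b\mid N$, the quotient
$\mu_n/k_{n+1}^{b-1}=N\ell^{-b}k_{n+1}$ is a multiple of $k_{n+1}$. Thus
\[
k_{n+1}^{1-b}\log h_{n+1}-k_n^{1-b}\log h_n\in k_{n+1}\,y\,\Z_\ell[[y]].
\]
So $k_n^{1-b}\log h_n$ converges to $\log h_{n_0}+u$ for some
$u\in\ell y\Z_\ell[[y]]$, and $h_\infty=h_{n_0}\exp(u)$ lies in $\Z_\ell[[y]]$ by
\eqref{eq:exp}.

In Case A we have $b=1$, so $h_\infty=\lim h_n$. The determinant of $\sigma$ on
$H^1$ of a curve is a power of $q$, so the leading coefficient of $h_n$ is prime
to $\ell$. The congruence then forces $\deg h_{n+1}=\deg h_n$ for $n\geq n_0$,
and the limit is a polynomial.
\end{proof}

\begin{remark}
The proof also covers $\ell=2$ when $Q\equiv1\pmod4$. Oddness was used only in
Lemma~\ref{lem:series}, and for $R=1+4X$ we have $1+R=2(1+2X)$.
\end{remark}

\section{On the invariants of a matrix over an Iwasawa algebra}\label{sec:matrices}

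Let $Q$ be any matrix satisfying \eqref{eq:Q}, and keep the notation of
Section~\ref{sec:affine}. Let $F$ be an $r\times r$ matrix over
$\Z_\ell[[T_1,\dots,T_b]]$, and put $t_i=1+T_i$. Fix roots of unity $\zeta_n$ of
order $\ell^n$ with $\zeta_{n+1}^\ell=\zeta_n$, and write $F_n(v)$ for the value
of $F$ at $t_i=\zeta_n^{v_i}$. Following \cite{G}, for primitive $v$ we define
\[
A_n(v)=F_n(Q^{k_n(v)-1}v)\cdots F_n(Qv)F_n(v),\qquad
p_{n,v}(y)=\det\bigl(1-yA_n(v)\bigr).
\]
Replacing $v$ by $Qv$ rotates the factors of $A_n(v)$, so $p_{n,v}$ depends only
on the orbit of $v$ modulo $\ell^n$. Taking one $v$ from each primitive orbit,
put
\[
r_n(y)=\prod_v p_{n,v}\bigl(y^{k_n(v)/k_n}\bigr).
\]
Galois conjugation multiplies $v$ by a unit and so permutes the factors. Hence
$r_n\in\Z_\ell[y]$.

\begin{theorem}[{\cite[Theorem 8]{G}}]\label{thm:scalar}
If $Q$ is a scalar $q$, $v$ is primitive and $n\geq n_0$, then
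\[
p_{n+1,v}\equiv p_{n,v}\pmod{k_{n+1}}.
\]
\end{theorem}

\begin{theorem}\label{thm:general}
For $n\geq n_0$ we have
\[
r_{n+1}\equiv r_n^{\ell^{b-1}}\pmod{\mu_n}.
\]
In particular, as in \cite[Theorem 9]{G}, the congruence holds modulo $\ell^n$,
and modulo $\ell^{bn}$ when $Q$ is scalar.
\end{theorem}

\subsection{An interpretation by closed walks}

To prove either theorem for a given $n$, we work in $\OO=\Z_\ell[\zeta_{n+1}]$.
Both moduli divide $\mu_n$, and $\zeta_{n+1}-1$ is nilpotent modulo $\mu_n$. So
we may truncate $F$, expand it as a polynomial in the $t_i$, and change its
coefficients by multiples of $\mu_n$. We therefore assume from now on that
\[
F=\sum_aF_a\,t_1^{a_1}\cdots t_b^{a_b}
\]
is a finite sum in which the matrices $F_a$ have non-negative integer entries.

Form the directed graph on $\{1,\dots,r\}$ with $(F_a)_{ii'}$ edges labelled $a$
from $i$ to $i'$. In this section affine maps are formed with the transpose
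$Q^\top$, which has the same $n_0$ and $N$ as $Q$. To an edge labelled $a$ attach
the map $\phi_a(z)=Q^\top z+a$. To a closed walk $w$ attach the composite
$\phi_w$ of the maps of its edges, the first edge acting first. Its degree is the
length of $w$. Let $P$ run over the closed walks that are not repetitions of a
shorter one, taking one from each class under rotation. We use the family
$(\phi_P)$ to define $E(\tau;x)$.

The characters $\chi_v(z)=\zeta_n^{\langle z,v\rangle}$, for $v\in V/\ell^nV$,
form a basis of the functions from $V/\ell^nV$ to $K=\Q_\ell(\zeta_n)$. Pullback
by $\phi(z)=(Q^\top)^jz+a$ acts on them by
\begin{equation}\label{eq:pull}
\phi^*\chi_v=\chi_v(a)\,\chi_{Q^jv}.
\end{equation}
For a $Q$-stable set $\Omega$ of primitive vectors modulo $\ell^n$, let
$W_\Omega$ be the span of the $\chi_v$ with $v\in\Omega$, and put
$\tau_\Omega(\phi)=\tr(\phi^*\mid W_\Omega)$.

\begin{lemma}\label{lem:walks}
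With $v$ running over representatives of the $Q$-orbits in $\Omega$,
\[
\sum_v\log p_{n,v}\bigl(x^{k_n(v)}\bigr)=-E(\tau_\Omega;x).
\]
\end{lemma}

\begin{proof}
Let $\Phi=\sum_aF_a\otimes\phi_a^*$, acting on $K^r\otimes W_\Omega$. We show
that both sides equal $-\sum_{j\geq1}\tr(\Phi^j)x^j/j$.

By \eqref{eq:pull}, $\Phi(u\otimes\chi_v)=F_n(v)u\otimes\chi_{Qv}$. So an orbit
of size $k$ contributes $k\tr(A_n(v)^m)$ to $\tr(\Phi^{km})$, and nothing to the
traces of other powers. This gives the left side.

Expanding the power $\Phi^j$ instead shows that $\tr(\Phi^j)$ is the sum of
$\tau_\Omega(\phi_w)$ over the closed walks $w$ of length $j$. Each such $w$ is a
rotation of $P^m$ for a unique pair $(P,m)$ with $me_P=j$. The walk $P^m$ has
$e_P$ distinct rotations, and they all give the same trace. This gives the right
side.
\end{proof}

\subsection{Proofs of the two congruences}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
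Let $\Omega$ be the orbit of $v$ modulo $\ell^n$, and write $\theta_n$ for
$\tau_\Omega$. The orbit has $k_n$ elements and $q\equiv1\pmod{\ell^{n_0}}$, so
it consists of the vectors $(1+\ell^{n_0}i)v$ with $0\leq i<k_n$. Let
$\phi(z)=q^jz+a$ and $\alpha=\langle a,v\rangle$. By \eqref{eq:pull},
$\theta_n(\phi)$ vanishes if $k_n\nmid j$, and otherwise it is the geometric sum
$\sum_i\zeta_n^{(1+\ell^{n_0}i)\alpha}$. Hence
\[
\theta_n(\phi)=\begin{cases}k_n\zeta_n^{\alpha}&\text{if $k_n$ divides both $j$
and $\alpha$,}\\ 0&\text{otherwise.}\end{cases}
\]
The same formula at level $n+1$ shows that $\theta_{n+1}$ takes values in
$k_{n+1}\OO$.

Passing from $\phi$ to $\phi^\ell$ replaces $(j,\alpha)$ by
$(\ell j,\lambda\alpha)$, where $\lambda=1+q^j+\dots+q^{(\ell-1)j}$ is $\ell$
times a unit. So the divisibility condition for $\phi^\ell$ at level $n+1$ is
equivalent to the one for $\phi$ at level $n$. When it holds, $q^j=1+\ell^n\beta$
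with $\beta\in\Z_\ell$, and
$\lambda\equiv\ell+\binom{\ell}{2}\ell^n\beta\equiv\ell\pmod{\ell^{n+1}}$. Thus
$\theta_{n+1}(\phi^\ell)=\ell\,\theta_n(\phi)$ for every $\phi$.

Lemma~\ref{lem:walks}, and Lemma~\ref{lem:cancel} with $c=1$, now give
$\log p_{n+1,v}-\log p_{n,v}\in k_{n+1}y\,\OO[[y]]$ in the variable
$y=x^{k_{n+1}}$. Apply \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Omega$ consist of all primitive vectors modulo $\ell^n$. The trace of
$\phi^*$ on all functions on $V/\ell^nV$ is $s_n(\phi)$. The $\chi_v$ with
$v\notin\Omega$ span the functions that factor through $V/\ell^{n-1}V$, and the
trace on these is $s_{n-1}(\phi)$. So $\tau_\Omega=\tau_n$, and
Lemma~\ref{lem:walks} reads
\[
\log r_n(x^{k_n})=-E(\tau_n;x).
\]
The same holds at level $n+1$. Lemmas~\ref{lem:fixed} and~\ref{lem:cancel} give
\eqref{eq:log} with $r_n$ in place of $h_n$, and \eqref{eq:exp} finishes the
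proof.
\end{proof}

\section{Two worked examples}\label{sec:examples}

In both examples $\ell=3$, $Q$ is the scalar $4$, $n_0=1$, and we write
$k=k_n=3^{n-1}$.

\begin{example}
We verify Example~\ref{ex:intro}. Put $\rho=2^k$, so that $3^n$ divides $\rho+1$
exactly. The Hermitian curve $w^\rho+w=z^{\rho+1}$ has genus $\rho(\rho-1)/2$ and
has $\rho^3+1$ points over $\F_{\rho^2}=\F_{4^k}$. It attains the Weil bound, so
all its Frobenius eigenvalues over that field equal $-\rho$. It covers $C_n$ by
\[
u=w+w^2+w^4+\dots+w^{\rho/2},\qquad t=z^{(\rho+1)/3^n}.
\]
Hence $\sigma^k$ has the single eigenvalue $-\rho$ on $H^1(C_n)$. Since $C_n$ has
genus $(3^n-1)/2$, the polynomial $h_n$ has degree $2$, and so
$h_n=(1+\rho y)^2$. The linear coefficients of $h_{n+1}$ and $h_n$ differ by
$2\rho(\rho-1)(\rho+1)$, which is not divisible by $3^{n+1}$.
\end{example}

\begin{example}\label{ex:series}
Take $b=2$, $r=1$ and $F=1+t_1$, which is a unit of $\Z_3[[T_1,T_2]]$. If
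$\zeta_n^{v_1}=1$, then $A_n(v)=2^k$. Otherwise $\zeta_n^{v_1}$ has order $3^s$
with $s\geq1$. Its powers with exponents $4^j$, for $0\leq j<k$, then run
$3^{n-s}$ times through the roots of $X^{3^{s-1}}=\omega$, for a primitive cube
root of unity $\omega$. So $A_n(v)=(1+\omega)^{3^{n-s}}$, which is a primitive
sixth root of unity if $s=n$ and is $-1$ if $s<n$. There are $6k$ orbits with
$s=n$, half for each $\omega$, then $2(k-1)$ with $0<s<n$, and two with
$\zeta_n^{v_1}=1$. Thus
\[
r_n(y)=(1-y+y^2)^{3k}\,(1+y)^{2k}\left(1+\frac{((-2)^k-1)\,y}{1+y}\right)^{2}.
\]
As $n\to\infty$, the quotient $((-2)^k-1)/k$ tends to the $3$-adic logarithm
$\log(-2)\neq0$. Therefore
\[
\exp\Bigl(\lim_{n\to\infty}k_n^{-1}\log r_n\Bigr)
=(1-y+y^2)^3(1+y)^2\exp\left(\frac{2\log(-2)\,y}{1+y}\right).
\]
The logarithmic derivative of this series has a double pole at $y=-1$. So the
limit is not a polynomial, nor even a rational function.
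\end{example}

\end{document}
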